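\documentclass[prl,aps,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ot}{\tilde O}
\begin{document}

\title{Thermodynamics of Gapped Frustrated Spin Chains\\ at a Cost Independent of Temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We construct a transfer matrix algorithm with a proven error bound for infinite gapped spin chains that satisfy a Peierls condition. It yields the free energy to an error $\epsilon$ in time $\exp[\Ot(\sqrt{\ln(1/\epsilon)})]$, with constants that do not depend on temperature. Earlier rigorous algorithms attain this scaling only at fixed temperature, and guarantee no better than a power of $1/\epsilon$ when $T\sim1/\ln(1/\epsilon)$. We verify the hypotheses for the delta chain, the Majumdar-Ghosh chain, parent Hamiltonians of matrix product states, and an open set of frustrated dimerized chains.
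\end{abstract}

\maketitle

Spin chains with competing interactions are among the simplest strongly correlated systems whose thermodynamics cannot in general be obtained exactly. Their characteristic features tend to appear far below the scale of the exchange couplings, where numerical methods are hardest to control.

Maisinger and Schollw\"ock \cite{MS} showed that the transfer matrix DMRG reaches this regime, in the thermodynamic limit and without a sign problem. Keeping up to $M=32$ states, they followed the delta chain down to $T=0.025$ and located its second specific heat peak. They estimated their errors by varying $M$ and the Trotter step. This leaves open whether the truncation error can be guaranteed, and how the effort must grow as $T\to0$.

In this letter we prove that, for a large class of gapped chains including the delta chain, the effort need not grow without bound at all. Write $k=\ln(1/\epsilon)\ge1$, and let $\Ot$ hide powers of the logarithm of its argument. {\em If a chain satisfies the Peierls condition stated below, its free energy per site $f$ can be computed deterministically, to within $\epsilon\max(1,T)$, in time}
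\begin{equation}
\exp[\Ot(\sqrt{\beta+k})]. \label{cost1}
\end{equation}
{\em If moreover the chain is thermally activated, that is $e_0-f\le Ce^{-c\beta}$ at large $\beta$ with $e_0$ the ground state energy per site, then the time}
\begin{equation}
\exp[\Ot(\sqrt{k})] \label{cost2}
\end{equation}
{\em suffices for all $T\ge0$.} The constants depend only on the chain. We verify both hypotheses for all the models named in the abstract.

We begin with what is known. The quantum transfer matrix \cite{QTM} and its DMRG truncation \cite{TMRG} are very accurate in practice, but come without a bound on the $M$ required. At a fixed temperature, Fawzi, Fawzi and Scalet \cite{FFS} compute $f$ for any chain in time $\exp[O(k/\ln k)]$. Scalet \cite{Scalet} improved this to $\exp[O(\sqrt k\ln k)]$. In both cases the constants diverge as $T\to0$.

Where the temperature dependence is explicit, it is at least exponential. For $L$ sites, Kuwahara, Alhambra and Anshu \cite{KAA} need time $L\exp[\Ot(\beta)+\Ot(\sqrt{\beta\ln(L/\epsilon)})]$. The recent algorithm of Kim and Garc\'ia-Pintos \cite{KG} needs $e^{O(\beta)}{\rm poly}(L,1/\epsilon)$. Cluster expansions for weak perturbations of classical systems \cite{cluster} are polynomial in $1/\epsilon$, as is the ground state algorithm of Huang for gapped chains \cite{Huang}. Thermal excitations still affect $f$ at the level $\epsilon$ when $\beta$ is of order $k$, and there none of these bounds is better than a power of $1/\epsilon$. The bound (\ref{cost2}) is smaller than every such power.

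Our proof builds on three earlier ideas. Yarotsky \cite{Yar} treated the AKLT chain on large scales as a relatively bounded perturbation of a classical model, and estimated the perturbation by making its coefficients complex. Arad, Kitaev, Landau and Vazirani \cite{AKLV} observed that a product of $K$ local terms crosses one of any $\sqrt K$ cuts at most about $\sqrt K$ times. Truncation errors of thermal operators are controlled by inclusion and exclusion in Refs.~\cite{Molnar,KG}. We show that an expansion of Yarotsky's type can be truncated locally in the infinite chain, even with degenerate ground states, and then summed to order $K$ in time $\exp[\Ot(\sqrt K)]$.

We consider translation invariant chains with nearest-neighbor interactions between sites of dimension $d$. The couplings are assumed to be available to any required precision. Our main examples belong to the spin-$\frac12$ family of Ref.~\cite{MS},
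\begin{align}
{\cal H}=\sum_i\big[&J_1{\bf S}_{2i}\cdot{\bf S}_{2i+1}+J_2{\bf S}_{2i-1}\cdot{\bf S}_{2i}+J_3{\bf S}_{2i}\cdot{\bf S}_{2i+2}\nonumber\\
&+J_4{\bf S}_{2i-1}\cdot{\bf S}_{2i+1}\big]+h\sum_jS^z_j, \label{ham}
\end{align}
where a site is the pair of spins $(2i,2i+1)$.

Group $b$ sites into a cell, and write the Hamiltonian, up to an additive constant, as $\sum_xH_x$. Here $H_x$ acts on the cells $x$ and $x+1$, which we call the bond $x$. The {\em Peierls condition} requires constants $a,\kappa>0$ with the following property. For every large $b$, with $g=b^a$ and $\eta=\exp(-b^\kappa)$, one can choose the additive constant and a projector $q_x$, the same on each bond, such that:

(i) $\|H_x\|\le g$, and the $q_x$ commute.

(ii) On any interval of one or more cells, the common kernel of the $q_x$ inside it has dimension between $1$ and some $\Gamma\le e^g$.

(iii) Every state of the infinite chain that is invariant under translation by a cell obeys
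\begin{equation}
\langle q_x\rangle/g-\eta\le\langle H_x\rangle\le g\langle q_x\rangle+\eta. \label{peierls}
\end{equation}

(iv) The constant and $q_x$ can be computed to $j$ digits in time $e^gj^{O(1)}$.

Thus $q_x$ detects a defect in the ground state pattern, and the energy is comparable to the number of defects. Neither the number nor the motion of the defects is conserved or treated as weak.

Two reductions come first. Scalet's theorem (Theorem 1 of Ref.~\cite{Scalet}) has constants that depend only on $\beta$ and $d$, for all interactions of norm at most one. By rescaling the interaction it therefore covers all $\beta\le\beta_*$ uniformly, for any fixed $\beta_*\ge1$. Further, $f$ increases with $\beta$ towards $e_0$, so for an activated chain all $\beta>c^{-1}\ln(C/\epsilon)$ give the same $f$ to within $\epsilon$. Hence (\ref{cost2}) follows from (\ref{cost1}), and it remains to prove (\ref{cost1}) for $\beta\ge\beta_*$.

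We take $b=\lceil(2\ln\beta)^{1/\kappa}\rceil$. Then $\eta\le\beta^{-2}$, and $g$ is at most a power of $\ln\beta$. We fix $\beta_*$ so large that
\begin{equation}
\rho\equiv3\beta\eta+e^{g-\beta/2g}\le\frac1{24g^2} \label{rho}
\end{equation}
for $\beta\ge\beta_*$. Let $p=-\beta f$ refer to the shifted Hamiltonian. Removing a bond changes $\ln Z$ by at most $\beta g$, so an open chain of $L$ cells satisfies
\begin{equation}
|\ln Z-Lbp|\le\beta g. \label{fs}
\end{equation}

We need (\ref{peierls}) as an operator inequality. For an interval $W$ of $\ell$ bonds, let $H_W$ and $N_W$ be the sums of $H_x$ and $q_x$ over $W$, and put $A=3g+\eta\ell$. Then
\begin{equation}
N_W/g-A\le H_W\le gN_W+A. \label{sand}
\end{equation}
To see this, let $X_x$ be $H_x-q_x/g$ or $gq_x-H_x$, so that $\|X_x\|\le2g$. Take a lowest eigenstate of $\sum_{x\in W}X_x$, with eigenvalue $E$, repeat it with period $\ell+1$, and average over translations. Equation (\ref{peierls}) gives $(E+2g)/(\ell+1)\ge-\eta$, and so $E\ge-A$.

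We also need the entropy of the defects. A set of $j$ bonds with $q_x=1$ divides $W$ into $j+1$ defect-free intervals. By (ii),
\begin{equation}
\Tr e^{-tN_W}\le\Gamma(1+\Gamma e^{-t})^\ell. \label{trN}
\end{equation}

The expansion is in the operators $V_x=gq_x-H_x$, of norm at most $2g$. We define
\begin{align}
H(z)&=\sum_x(gq_x-z_xV_x),\nonumber\\
Z(z)&=\Tr e^{-\beta H(z)}=\sum_\nu Z[\nu]\prod_xz_x^{\nu_x}.
\end{align}
The physical chain has all $z_x=1$. Although $V_x$ is not small, the chain remains stable slightly beyond this point. Indeed, (\ref{sand}) gives $-A\le V_W\le(g-1/g)N_W+A$ for $V_W=\sum_{x\in W}V_x$. With $R=1+1/(2g^2)$, and treating the two signs of $t$ separately, we find
\begin{equation}
gN_W-tV_W\ge N_W/2g-2A\qquad(-R\le t\le R). \label{stab}
\end{equation}
On the other hand, $\Tr e^{-\beta H_W}\ge e^{-\beta A}$ by (\ref{sand}) and (ii). Together with (\ref{trN}) this yields
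\begin{equation}
\frac{\Tr e^{-\beta(gN_W-tV_W)}}{\Tr e^{-\beta H_W}}\le e^{9\beta g+g+\ell\rho}. \label{ratio}
\end{equation}

Now take an open chain made of $n$ windows of $K$ bonds each, with $K$ a multiple of four. We define $\tilde Z$ as the sum of the $Z[\nu]$ for which the total order $\sum_x\nu_x$ is less than $K/4$ {\em in every window}. This is our only essential truncation.

To bound its error, let $S$ be a set of windows. Put $z_x=z_w$ with $|z_w|\le R$ on each window $w\in S$, and $z_x=1$ elsewhere. For any matrix $X$ one has \cite{Bhatia}
\begin{equation}
\|e^{-X}\|_1\le\Tr e^{-(X+X^\dagger)/2}, \label{bh}
\end{equation}
so $|Z(z)|\le Z({\rm Re}\,z)$. Remove the first and the last bond of every window in $S$. This changes $\ln Z({\rm Re}\,z)$ by at most $8\beta g|S|$ and $\ln Z$ by at most $2\beta g|S|$. The interiors of these windows are now decoupled, and the rest of the chain is the same in both traces. Applying (\ref{ratio}) to each interior, we obtain
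\begin{equation}
|Z(z)|\le Z\exp[|S|(20\beta g+K\rho)]. \label{poly}
\end{equation}

Let $Z_S$ be the sum of all $Z[\nu]$ of order at least $K/4$ in each window of $S$, with no restriction elsewhere. We apply Cauchy's estimate on $|z_w|=R$ and sum the geometric series. Since $\ln R\ge1/(3g^2)$ and $R/(R-1)\le3g^2$, Eqs.~(\ref{rho}) and (\ref{poly}) give
\begin{equation}
|Z_S|\le Z\delta^{|S|},\qquad\delta=3g^2e^{20\beta g-K/24g^2}. \label{delta}
\end{equation}
By inclusion and exclusion $\tilde Z=\sum_S(-1)^{|S|}Z_S$, and therefore
\begin{equation}
|\tilde Z/Z-1|\le(1+\delta)^n-1.
\end{equation}
We choose the smallest $n\ge(\beta g+2)/\epsilon$ with $n-1$ a power of two, and then the smallest $K$ with $\delta\le1/4n$. This means
\begin{equation}
K=O\big(g^3(\beta+k)\big). \label{K}
\end{equation}
Then $|\tilde Z/Z-1|<0.3$. By (\ref{fs}), any approximation to $\tilde Z$ within a factor two determines $p$, and hence $f$, to within $\epsilon$.

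The truncated sum has a small transfer matrix. Call the cell $x$ {\em free} if $\nu_{x-1}=\nu_x=0$. A window has $K-1$ inner cells, and fewer than $K/2$ of them can fail to be free. We select the first free inner cell of each window.

At $z_{x-1}=z_x=0$, the parts of $H(z)$ to the left and to the right of the cell $x$ commute. The only terms acting on that cell are then $gq_{x-1}$ and $gq_x$. Thus $e^{-\beta H(z)}$ factorizes at the selected cells. For two successive selected cells $x<y$, put
\begin{equation}
G_{xy}(z)=\Tr'\exp\Big[-\beta\sum_{x\le u<y}(gq_u-z_uV_u)\Big],
\end{equation}
where $\Tr'$ is taken over the cells strictly between $x$ and $y$. This is an operator on the two end cells. The coefficient $Z[\nu]$ is the trace of the product of the Taylor coefficients $G_{xy}[\nu]$ and of two analogous end pieces. Each selected cell contributes a sum over two of its basis states. Hence
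\begin{equation}
\tilde Z=\langle{\rm left}|{\cal T}^{n-1}|{\rm right}\rangle. \label{tm}
\end{equation}

An index of ${\cal T}$ consists of this pair of states, the position of the selected cell in its window, and the order accumulated in that window to its left. The dimension is at most $K^2e^{2g}$. A matrix element is the sum of $G_{xy}[\nu]$ over those $\nu$ for which both end cells are free, the left window has total order below $K/4$, and the right window has the prescribed order and no earlier free inner cell. It involves at most $2K$ bonds and a total order below $K/2$. The boundary vectors are of the same form.

We evaluate these elements from a Trotter decomposition, whose error can be extrapolated away because the segment is finite. With $N$ the sum of the $q_x$ on the segment, let
\begin{equation}
B(\tau)=e^{-\tau gN}\prod_{x\ \rm even}(1+\tau z_xV_x)\prod_{x\ \rm odd}(1+\tau z_xV_x).
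\end{equation}
Put $\Lambda=6gK$. For $|z_x|\le1$ and complex $|\tau|\le1/4\Lambda$ we have $\|B-1\|\le e^{1/4}-1$, and so $\|\ln B\|\le\frac12$. By the maximum principle, $\Phi(\tau)=\exp(\beta\tau^{-1}\ln B)$ is analytic on this disk with norm at most $e^{2\beta\Lambda}$. It satisfies $\Phi(0)=e^{-\beta H(z)}$ and $\Phi(\beta/m)=B(\beta/m)^m$.

We extrapolate polynomially to $\tau=0$ from the Trotter numbers $m=i\lceil16\beta\Lambda\rceil$, $i=1,\dots,I$. All nodes lie within a quarter of the radius. Hermite's remainder formula then bounds the error by $e^{2\beta\Lambda}3^{-I}$, and the extrapolation weights are at most $I^I$. Cauchy's estimate gives the same error bound for each Taylor coefficient in $z$. The partial trace and the sum over $\nu$ cost a factor $e^{O(gK)}$. Polynomially many digits of ${\cal T}$ are therefore obtained from Trotter numbers that are polynomial in $K$.

At fixed $m$, a term in the expansion of $B^m$ is specified by the bonds and Trotter slices at which a factor $\tau V_x$ is inserted. Let $r=\lceil\sqrt K\rceil$. Call a cell {\em light} if at most $r$ insertions act on it, and {\em heavy} otherwise. There are fewer than $K/2$ insertions, each acting on two cells, so fewer than $r$ cells are heavy. Successive light cells are thus at most $r$ bonds apart.

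Consider a light cell $x$ with $j\le r$ insertions. They divide the Trotter direction into $j+1$ periods. Within a period, all factors on bonds left of the cell commute with all factors on bonds right of it, again because $[q_{x-1},q_x]=0$. Each period is therefore a left operator times a right operator, {\em however long it lasts}. The whole term becomes a string of $3j+2$ operators, each belonging to one side, and the two sides share only the cell $x$.

We insert a basis of this cell between successive operators. Once these basis states and the locations of the $j$ insertions are fixed, the term is a product of a left and a right amplitude. The number of such labels is at most
\begin{equation}
M=(2m+1)^r\,e^{g(3r+2)}. \label{M}
\end{equation}
Each amplitude is again an ordered product of the original factors, with matrix units on the cell $x$ inserted. The matrix units commute with everything on other cells, so all remaining light cells can be cut in the same way.

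Between two successive light cells, fix the two labels and the orders $\nu_u$ on the at most $r$ bonds. The orders must make the intermediate cells heavy. The sum over the remaining insertions is then a product of matrices of dimension at most $e^{g(r+1)}$ along the Trotter direction, carried out while recording at most $K^r$ lists of running orders. We join these pieces in one sweep along the segment, keeping the label and the accumulated orders of the two windows. Every term determines its light cells and their positions of insertions, so it is counted exactly once. All conditions defining ${\cal T}$ depend only on $\nu$ and are checked during the sweep. The total number of operations is
\begin{equation}
\exp\big[O\big(\sqrt K\,(g+\ln K)\big)\big]. \label{ops}
\end{equation}

Finally, ${\cal T}^{n-1}$ is obtained by $O(K)$ squarings, and rounding errors do no harm. An element of ${\cal T}^j$ is a truncated trace with matrix units on its two end cells. We treat its complete windows as in (\ref{delta}). The $2^{O(K)}$ orders allowed in its two incomplete windows are extracted by Cauchy's estimate on $|z_x|=1$. With (\ref{bh}), (\ref{fs}) and $\lambda=e^{Kbp}$, this gives
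\begin{equation}
\|{\cal T}^j\|\le e^{O(\beta gK)}\lambda^j\quad(j<n),\qquad\tilde Z\ge e^{-O(\beta gK)}\lambda^n.
\end{equation}
The boundary vectors have norm $e^{O(\beta gK)}$. Each squaring thus magnifies the error, measured in units of $\lambda^j$, by at most $e^{O(\beta gK)}$, and $O(\beta gK^2)$ digits suffice. Equations (\ref{K}) and (\ref{ops}) now prove (\ref{cost1}).

The method retains the advantages of the transfer matrix DMRG. No weight has to be positive, and there is no extrapolation in the system size. In addition, no gap in the spectrum of ${\cal T}$ is used. This matters for chains with several ground states, where the leading eigenvalues become nearly degenerate as $T\to0$.

We now apply the result to (\ref{ham}), starting with $h=0$ and $J_1\ge J_2=J_3+J_4$, where $J_3,J_4\ge0$. Up to a constant,
\begin{equation}
{\cal H}=\sum_i\big[\tfrac32J_3P_i+\tfrac32J_4P_i'+(J_1-J_2)t_i\big]. \label{sheet}
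\end{equation}
Here $P_i$ and $P_i'$ project onto spin $\frac32$ on the triangles $(2i-2,2i-1,2i)$ and $(2i-1,2i,2i+1)$, and $t_i$ projects onto the triplet of site $i$. The case $J_1=J_2>0$ contains the delta chain ($J_4=0$) and the Majumdar-Ghosh chain \cite{MG} ($J_3=J_4$). In that case we may assume $J_3>0$, after a shift by one spin if necessary.

The ground states of the delta chain and their description by kinks are known \cite{delta}. We need them together with a gap for open chains, and give a short proof by the martingale method of Nachtergaele \cite{Nach}. Let $\Pi_l$ project onto the kernel of $P_1+\dots+P_l$, with $\Pi_0=\Pi_{-1}=1$. A {\em kink state} of the spins $0,\dots,2l$ has one unpaired spin at an even position $2j$, singlets on the $J_1$ bonds to its left, and singlets on the $J_2$ bonds to its right. It is annihilated by $P_1,\dots,P_l$. Kink states of equal $S^z$ have overlap $2^{-|j-j'|}$ up to a sign convention, so their Gram matrix is at least $\frac13$. We show by induction that these $2(l+1)$ states span the kernel.

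Suppose they do so for $l$ triangles. All have total spin $\frac12$, so the compression of ${\bf S}_{2l}$ to the kernel is $\mu{\bf J}$, with ${\bf J}$ the total spin and $\mu$ a Hermitian matrix of size $l+1$. Since ${\bf S}_{2l}\cdot{\bf J}$ takes only the values $\frac34$ and $-\frac14$ at total spin $\frac12$, we have $-\frac13\le\mu\le1$. The kink at $j=l$ has $\mu=1$. On the span of the other kinks $\mu$ vanishes as a quadratic form, because the last spin is in a singlet. All other eigenvalues of $\mu$ therefore lie in $[-\frac13,0]$.

Let ${\bf S}$ be the total spin of the next two spins. The projector $P_{l+1}$ vanishes on their singlet and equals $\frac23(1+{\bf S}\cdot{\bf S}_{2l})$ on their triplet. On the triplet, its compression has the eigenvalues $\frac23(1+\mu/2)$ and $\frac23(1-\mu)$. Exactly one doublet among these is zero, which gives a kernel of dimension $2(l+2)$ and completes the induction. All nonzero eigenvalues are at least $\frac59$. For $E_l=\Pi_l-\Pi_{l+1}$ this means $\|(1-P_{l+1})E_l\|\le\frac23$.

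Since $P_{l+1}$ commutes with $E_{l-1}+E_l=\Pi_{l-1}-\Pi_{l+1}$, splitting $\langle\psi|E_l\psi\rangle$ with $1=P_{l+1}+(1-P_{l+1})$ gives
\begin{equation}
\|E_l\psi\|\le\|P_{l+1}\psi\|+\tfrac23\|(E_{l-1}+E_l)\psi\|.
\end{equation}
We take the $\ell^2$ norm in $l$ and use the orthogonality of the $E_l$. For any number $L$ of triangles, the result is
\begin{equation}
\sum_{l=1}^LP_l\ge\gamma(1-\Pi_L),\qquad\gamma=\big(1-\tfrac{2\sqrt2}3\big)^2. \label{gap}
\end{equation}

The defect projectors can now be written down. In a cell of $2b$ spins, let $u$ be the product of the $b$ singlets on $J_1$ bonds. Let $s$ project onto singlets on the $b-1$ inner $J_2$ bonds, leaving the two end spins arbitrary. Then $\|su\|=2^{1-b}$. The normalized vector $u'\propto(1-s)u$ is within $O(2^{-b})$ of $u$, and we set
\begin{equation}
1-q_x=|u'\rangle\langle u'|\otimes|u'\rangle\langle u'|+(s\otimes s)\,\sigma_x,
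\end{equation}
where $\sigma_x$ projects onto the singlet across the common boundary. These projectors commute, because $su'=0$ and $s$ does not act on the end spins. Their common kernel on two or more cells has dimension five. Thus (i), (ii) and (iv) hold, with $\Gamma=4^b$. Let $H_x\ge0$ collect the triangles that begin in the cell $x$. It annihilates both singlet patterns, so $H_x\le O(b)q_x+O(b2^{-b})$. This is the upper bound in (\ref{peierls}).

For the lower bound, kinks must be charged although they cost no energy. Abbreviate $s_-=s_{x-1}$ and $s_+=s_{x+2}$. These projectors commute with each other and with $q_x$, and hence
\begin{equation}
q_x\le s_+-s_-+Y_1+Y_2+Y_3, \label{tele}
\end{equation}
with $Y_1=q_xs_-$, $Y_2=q_x(1-s_+)$ and $Y_3=s_-(1-s_+)$.

Let $\Pi$ project onto the kink states of the $4b$ triangles $P_i$ that begin in the cells $x-1,\dots,x+2$. A kink state is annihilated, up to $O(2^{-b})$, by two of the three projectors $s_-$, $q_x$, $1-s_+$:
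\begin{itemize}
\item by $q_x$ and $1-s_+$, if the kink is in the cell $x-1$;
\item by $s_-$ and $1-s_+$, if it is in the cell $x$ or $x+1$;
\item by $s_-$ and $q_x$, if it is further right.
\end{itemize}
Every $Y_j$ therefore annihilates it to this accuracy. The bound on the Gram matrix gives $\|Y_j\Pi\|^2=O(b4^{-b})$, so that $Y_j\le2(1-\Pi)+O(b4^{-b})$. In a periodic state $\langle s_+\rangle=\langle s_-\rangle$. Equations (\ref{sheet}), (\ref{gap}) and (\ref{tele}) then yield
\begin{equation}
\langle H_x\rangle\ge c_0\langle q_x\rangle-O(b4^{-b}),\qquad c_0=\gamma J_3/16. \label{low}
\end{equation}
This establishes the Peierls condition.

Activation follows because $c_0$ does not depend on $b$. Here $e_0=0$, and the Gibbs variational principle with (\ref{trN}) and (\ref{low}) gives $0\le bp\le\beta\,O(b4^{-b})+4^be^{-c_0\beta}$. Taking $b$ to be a small multiple of $\beta$ makes both terms exponentially small. The bound (\ref{cost2}) thus holds unconditionally for the delta chain, for the Majumdar-Ghosh chain, and on the line between them.

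A simpler construction works for parent Hamiltonians. Suppose the interaction is non-negative, and the zero-energy states of every long interval are exactly the matrix product states, with arbitrary boundary matrices, of finitely many inequivalent injective tensors of bond dimensions $\chi_\alpha$. Then all intervals have a uniform gap. Moreover, the suitably normalized map from $\bigoplus_\alpha\mathbb C^{\chi_\alpha}\otimes\mathbb C^{\chi_\alpha}$ to the states of a cell is an isometry up to an error exponentially small in $b$ \cite{FNW,Nach}.

As in Ref.~\cite{RG}, we replace this map by its polar part. We let $1-q_x$ require that both cells lie in its range, that they have the same $\alpha$, and that their adjacent factors $\mathbb C^{\chi_\alpha}$ form the valence bond. These projectors commute, and their common kernel on two or more cells has dimension $\sum_\alpha\chi_\alpha^2$. Each $1-q_x$ is exponentially close to the ground state projector of its two cells. The gap then gives (\ref{peierls}) and a bound of the form (\ref{low}), and activation follows as before.

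Exactly known ground states are not needed. Let ${\cal H}_0$ be (\ref{sheet}) with $\Delta=J_1-J_2>0$, which includes the Shastry-Sutherland line \cite{SS}. Add a nearest-neighbor perturbation of norm $\theta$ per site, for instance an arbitrary change of the four couplings and the field. The Hamiltonian ${\cal H}_0$ is a sum of two-site terms, each having the product of singlets $|0\rangle$ as its unique ground state. By Theorem 2 and Example 2 of Ref.~\cite{Yar}, all perturbed rings then have a unique ground state and a uniform gap, provided $\theta$ is small.

Quasi-adiabatic continuation \cite{QAC} provides a translation invariant automorphism $\alpha$ that maps the perturbed Hamiltonian to one with ground state $|0\rangle$. We use two standard consequences of its Lieb-Robinson bounds \cite{QAC,NSY}, which hold for some $\kappa'>0$. First,
\begin{equation}
\alpha({\cal H})={\cal H}_0+\sum_{i,l}W_{il},\qquad\|W_{il}\|=O(\theta e^{-l^{\kappa'}}),
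\end{equation}
with $W_{il}$ supported within distance $l$ of site $i$. Second, on single-site operators $\alpha^{-1}$ agrees up to $O(e^{-b^{\kappa'}})$ with a $b$-periodic two-layer unitary circuit. Its gates span at most $b/8$ sites and are computed from the dynamics of $O(b)$ sites. We round them to unitaries with rational entries.

The $W_{il}$ can be made to annihilate $|0\rangle$, as in stability proofs for the gap \cite{BH}. Split $W_{il}|0\rangle$ into a multiple of $|0\rangle$ and components $\phi_D$, where $D$ is the interval between the first and the last excited site. Subtract from $W_{il}$ its expectation value in $|0\rangle$ and all the operators $|\phi_D\rangle\langle0|_D+{\rm h.c.}$ Since $|0\rangle$ is stationary, the $\phi_D$ with a given $D$ add up to zero over all $i$ and $l$. The subtraction therefore removes just the ground state energy.

What remains of $W_{il}$ annihilates the local singlet state and has norm $O(1+l^2)\|W_{il}\|$. In absolute value it is bounded by that norm times the sum of the $t_j$ on its support. Also, ${\cal H}_0$ lies between $\Delta\sum_jt_j$ and a constant times $\sum_jt_j$. For small $\theta$, the excess energy density of any periodic state consequently lies between $\Delta/2$ and a constant times the density of $\alpha^{-1}(t_j)$.

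Let $\tilde t_j$ be the circuit approximation to $\alpha^{-1}(t_j)$, and define
\begin{equation}
1-q_x=\prod_j(1-\tilde t_j),
\end{equation}
where $j$ runs over the $b$ sites from the middle of the cell $x$ to the middle of the cell $x+1$. These projectors commute, they are supported on their bonds, and $\Gamma=4^b$. As additive constant we take the energy of the circuit state annihilated by all $\tilde t_j$. Since $q_x\le\sum_j\tilde t_j\le bq_x$, we obtain (\ref{peierls}) for any $\kappa<\kappa'$.

The sum of the $\tilde t_j$ is unitarily equivalent to that of the $t_j$. The variational principle therefore gives $\beta(e_0-f)\le\ln(1+3e^{-\beta\Delta/2})$ in the limit $b\to\infty$, so the chain is activated. Hence (\ref{cost2}) holds on an open set in the five parameters of (\ref{ham}), containing all points of (\ref{sheet}) with $J_1>J_2$.

As in Ref.~\cite{MS}, response functions are obtained by differentiation. The second difference of $p$ with step $w$, divided by $w^2$, is exactly a triangular average of $p''=C_v/\beta^2$ over $[\beta-w,\beta+w]$. An error $\epsilon$ in $p$ changes it by at most $4\epsilon/w^2$. Both the resolution and the error can thus be made $e^{-c\beta}$, for any fixed $c$, in time $\exp[\Ot(\sqrt\beta)]$. This is the accuracy needed to resolve an activated specific heat, and the earlier bounds for it are at least exponential in $\beta$. The same applies to the susceptibility averaged over exponentially small fields, since a field $|h|\le\eta/b$ at most doubles $\eta$ in (\ref{peierls}).

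In summary, the free energy of the delta chain and of a broad class of gapped frustrated chains can be computed with a guaranteed error, directly in the thermodynamic limit and at every temperature. Up to logarithmic factors in the exponent, the cost equals the best known cost at a single fixed temperature. The result has limits. It does not cover gapless chains such as the critical next-nearest-neighbor chain of Ref.~\cite{MS}, and we have not shown that every activated chain satisfies the Peierls condition. The constants are large, and no numerical implementation is reported. Our truncation also differs from the density matrix truncation of the DMRG, and whether the latter achieves the same scaling remains open.

\begin{thebibliography}{99}
\bibitem{MS} K. Maisinger and U. Schollw\"ock, Phys. Rev. Lett. {\bf 81}, 445 (1998).
\bibitem{QTM} M. Suzuki, Prog. Theor. Phys. {\bf 56}, 1454 (1976); H. Betsuyaku, Phys. Rev. Lett. {\bf 53}, 629 (1984).
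\bibitem{TMRG} R. J. Bursill, T. Xiang, and G. A. Gehring, J. Phys.: Condens. Matter {\bf 8}, L583 (1996); X. Wang and T. Xiang, Phys. Rev. B {\bf 56}, 5061 (1997); N. Shibata, J. Phys. Soc. Jpn. {\bf 66}, 2221 (1997).
\bibitem{FFS} H. Fawzi, O. Fawzi, and S. O. Scalet, Quantum {\bf 7}, 1011 (2023).
\bibitem{Scalet} S. O. Scalet, J. Math. Phys. {\bf 65}, 081901 (2024).
\bibitem{KAA} T. Kuwahara, \'A. M. Alhambra, and A. Anshu, Phys. Rev. X {\bf 11}, 011047 (2021).
\bibitem{KG} L. Kim and L. P. Garc\'ia-Pintos, arXiv:2612.29316.
\bibitem{cluster} S. Bravyi, D. DiVincenzo, and D. Loss, arXiv:0707.1894; T. Helmuth and R. L. Mann, arXiv:2201.06533; R. L. Mann and G. Waite, arXiv:2601.21140.
\bibitem{Huang} Y. Huang, arXiv:1505.00772.
\bibitem{Yar} D. A. Yarotsky, Commun. Math. Phys. {\bf 261}, 799 (2006); arXiv:math-ph/0412040.
\bibitem{AKLV} I. Arad, A. Kitaev, Z. Landau, and U. Vazirani, arXiv:1301.1162. The idea was applied to thermal states in Ref.~\cite{KAA}.
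\bibitem{Molnar} M. B. Hastings, Phys. Rev. B {\bf 73}, 085115 (2006); A. Moln\'ar, N. Schuch, F. Verstraete, and J. I. Cirac, Phys. Rev. B {\bf 91}, 045138 (2015).
\bibitem{Bhatia} R. Bhatia, {\em Matrix Analysis} (Springer, New York, 1997), Theorem IX.3.1.
\bibitem{MG} C. K. Majumdar and D. K. Ghosh, J. Math. Phys. {\bf 10}, 1388 (1969).
\bibitem{delta} F. Monti and A. S\"ut\H{o}, Phys. Lett. A {\bf 156}, 197 (1991); Helv. Phys. Acta {\bf 65}, 560 (1992); T. Nakamura and K. Kubo, Phys. Rev. B {\bf 53}, 6393 (1996); D. Sen {\em et al.}, Phys. Rev. B {\bf 53}, 6401 (1996).
\bibitem{Nach} B. Nachtergaele, Commun. Math. Phys. {\bf 175}, 565 (1996).
\bibitem{FNW} M. Fannes, B. Nachtergaele, and R. F. Werner, Commun. Math. Phys. {\bf 144}, 443 (1992).
\bibitem{RG} F. Verstraete, J. I. Cirac, J. I. Latorre, E. Rico, and M. M. Wolf, Phys. Rev. Lett. {\bf 94}, 140601 (2005).
\bibitem{SS} B. S. Shastry and B. Sutherland, Phys. Rev. Lett. {\bf 47}, 964 (1981).
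\bibitem{QAC} M. B. Hastings and X.-G. Wen, Phys. Rev. B {\bf 72}, 045141 (2005); S. Bachmann, S. Michalakis, B. Nachtergaele, and R. Sims, Commun. Math. Phys. {\bf 309}, 835 (2012).
\bibitem{NSY} B. Nachtergaele, R. Sims, and A. Young, J. Math. Phys. {\bf 60}, 061101 (2019). For the circuit construction see T. J. Osborne, Phys. Rev. Lett. {\bf 97}, 157202 (2006); Phys. Rev. A {\bf 75}, 032321 (2007).
\bibitem{BH} S. Bravyi and M. B. Hastings, Commun. Math. Phys. {\bf 307}, 609 (2011).
\end{thebibliography}

\end{document}
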